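\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\bG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Aut}{Aut}
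\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}

\title[Universal torsors and Calabi--Yau threefolds]
{Universal torsors and birational automorphisms of Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the lifting conjecture of Filip and Tosatti in dimension at most
three: a finite index subgroup of the birational automorphism group of a
Calabi--Yau manifold acts on its universal torsor. We also show that the
birational automorphism group embeds in $\GL_m(\bZ)$ for some $m$. Neither
the cone conjecture nor finite generation is assumed. In higher dimensions
we prove the conjecture for biregular automorphisms under a hypothesis on
the integral cohomology.
\end{abstract}

\maketitle
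\tableofcontents

\section{Introduction}

By a Calabi--Yau manifold we mean a smooth complex projective variety $X$
with torsion canonical bundle and $H^1(X,\cO_X)=0$. Its Picard group $N$ is
finitely generated, so it is the character group of a diagonalizable group
$\bT_X$, and the line bundles on $X$ assemble into a single $\bT_X$-torsor
$\cU\to X$. This is the \emph{universal torsor} of Colliot-Th\'el\`ene and
Sansuc \cite{CTS}, whose ring of regular functions is the Cox ring of $X$.
Each birational automorphism of $X$ lifts to $\cU$, but only up to an
element of $\bT_X(\bC)$, and the lifts cannot always be chosen to form a
group.

For finite groups, the obstruction has been studied by Hassett, Kresch,
Scavia, Tschinkel and Zhang \cite{HT,KT,STZ}. Cox rings of Calabi--Yau
manifolds with infinitely many birational automorphisms were recently
investigated in \cite{OYZ}. Filip and Tosatti \cite[\S3.2]{FT} used the
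invariant volume form to reduce the obstruction for $\Aut(X)$ to the compact
subgroup of $\bT_X(\bC)$, and they proposed the following.

\begin{conjecture*}[Filip--Tosatti]
For every Calabi--Yau manifold $X$, some finite index subgroup of $\Aut(X)$,
and more generally of $\Bir(X)$, lifts to the universal torsor.
\end{conjecture*}

Our main result settles both parts up to dimension three.

\begin{theorem}[Lifting in dimension at most three]\label{thm:main}
Let $X$ be a Calabi--Yau manifold of dimension at most three. Then a finite
index subgroup of $\Bir(X)$ lifts to the universal torsor. In particular,
this subgroup acts on the Cox ring of $X$.
\end{theorem}

The same method gives a structure theorem for the group itself.

\begin{theorem}[Linearity]\label{thm:linear}
Let $X$ be a Calabi--Yau threefold. Then a finite index subgroup of
$\Bir(X)$ acts faithfully on $N\otimes\bQ$. Consequently $\Bir(X)$ embeds in
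$\GL_m(\bZ)$ for some $m$, and it is residually finite and virtually
torsion-free.
\end{theorem}

The action on $N\otimes\bQ$ is well known to have finite kernel. This does
not suffice, since a finite extension of an integral linear group need not
be residually finite \cite{De2}. The theorem of Bass and Lubotzky \cite{BL}
gives residual finiteness for finitely generated groups of biregular
automorphisms, whereas here the maps are birational and no finite generation
is assumed.

In arbitrary dimension we obtain the following.

\begin{theorem}[Lifting in higher dimensions]\label{thm:higher}
Let $X$ be a Calabi--Yau manifold of dimension $n$ with torsion-free Picard
group. Suppose that $H^{n+2}(X,\bZ)$ can be generated by fewer than
$b_n(X)/2$ elements. Then a finite index subgroup of $\Aut(X)$ lifts to the
universal torsor.
\end{theorem}

Integration at all places shows that the obstruction takes values in a
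finite group of roots of unity. The difficulty is to remove this last finite
part. A fixed point would do so, and our substitute for one is the
intersection of two classes in the middle cohomology. Over a field with
Galois group $\widehat\bZ$, the triple product of these classes with the
Chern class of a line bundle $L$ defines a finite set, on which roots of
unity acting on $L$ can be seen. On a threefold this set can be transported
across flops, and the transport has no monodromy because of the involution
of a double point.

Some comments and questions are in order.

\begin{remark*}\leavevmode
\begin{enumerate}
\item Passing to a finite index subgroup is necessary, by the examples in
\cite[\S3.3]{FT}.
\item We do not settle the conjecture in dimension four and above. Does
every ample class on a Calabi--Yau manifold with torsion-free Picard group
have primitive pairs, in the sense of Definition~\ref{def:pair}? By
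Theorem~\ref{thm:aut} this would prove the conjecture for $\Aut(X)$ for such
manifolds. For $\Bir(X)$ our argument also uses that flopping loci are
curves.
\item Several ingredients have antecedents. Attaching a torsor to a cup
product whose degree exceeds the dimension by one is the idea behind the
Deligne pairing \cite{SGA} and arithmetic Chern--Simons theory \cite{Kim}.
The use of cup product relations to kill a differential goes back to
Blanchard \cite{Bl}. The description of threefold flops by involutions is
due to Koll\'ar \cite{Ko}; see \cite{Wi,NW} for the change in the cubic form
and for the local arrangement of walls.
\end{enumerate}
\end{remark*}

\section{The obstruction class}

\subsection{Construction and properties}

Let $X$ be a Calabi--Yau manifold of dimension $n$.

\subsubsection{Lifts}
Since $K_X$ is nef, every $\gamma\in\Bir(X)$ restricts to an isomorphism
between open sets whose complements have codimension at least two. Such open
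sets have Picard group $N$ and only constant units. Hence $\bT_X$-torsors on
them are classified by their type in $\Hom(N,N)$, and have automorphism
group $\bT_X(\bC)$ \cite{CTS}. The universal torsor is the one whose type is
the identity.

A \emph{lift} of $\gamma$ is an isomorphism between the restrictions of
$\cU$ to these open sets which covers $\gamma$ and is equivariant for the
automorphism of $\bT_X$ induced by $\gamma$. The lifts of the elements of a
subgroup $\Gamma\subset\Bir(X)$ form an extension of $\Gamma$ by
$\bT_X(\bC)$. We say that $\Gamma$ \emph{lifts} if this extension splits.

\subsubsection{Fields of definition}\label{sssec:fields}
Let $\Delta\subset\Bir(X)$ be the kernel of the action on $N\otimes\bQ$. Its
elements preserve an ample class, so they are biregular and form an
algebraic group. As $X$ has no nonzero vector fields, $\Delta$ is finite.

Choose a finitely generated field $k\subset\bC$ over which $X$, a point of
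$X$, and line bundles generating $N$ are defined. The conjugates over $k$ of
an element $\gamma\in\Bir(X)$ act on $N$ as $\gamma$ does, so they lie in
$\gamma\Delta$. Therefore $\gamma$ is defined over an extension of $k$ of
degree at most $|\Delta|$. Set $e=|\Delta|!$, and let $k'\subset\bar k$ be
the field fixed by all $e$-th powers in $\Gal(\bar k/k)$. Then all of
$\Bir(X)$ is defined over $k'$.

The field $k'$ has only finitely many roots of unity. Indeed, the cyclotomic
character of $k$ has open image $H\subset\widehat\bZ^\times$. If $k'$
contains a root of unity of order $m$, then $u^e\equiv1\pmod m$ for all
$u\in H$, and this bounds $m$.

\subsubsection{Frobenius fields}
Fix a prime $\ell$ and write $R=\bZ_\ell$. Spread $X$ out to a smooth
projective family over a normal $\bZ[1/\ell]$-scheme of finite type with
function field $k$, and take a geometric Frobenius element in
$\Gal(\bar k/k)$ at a closed point. Let $\sigma$ be a power of it, with
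positive exponent divisible by $e$. We call the fixed field $\kappa$ of
$\sigma$ a \emph{Frobenius field} for $\ell$. It contains $k'$. We may
replace $\sigma$ by a power, and we may use the same $\kappa$ for finitely
many varieties. A bar over a variety denotes base change to $\bar k$.

The Galois group of $\kappa$ is $\widehat\bZ$. So the cohomology of a
finitely generated $R$-module $V$ with continuous action consists of the
invariants $V^\sigma$ in degree zero and the coinvariants $V_\sigma$ in
degree one. Let $q>1$ be the eigenvalue of $\sigma$ on $R(-1)$. We say that
$V$ has \emph{weight} $i$ if the eigenvalues of $\sigma$ on
$V\otimes\bQ_\ell$ are algebraic, with all complex absolute values
$q^{i/2}$. By \cite{De1}, $H^i(\bar X,R)$ has weight $i$. If $V$ has nonzero
weight then $V_\sigma$ is finite, and if $V$ is moreover free then
$V^\sigma=0$.

The torsion submodule of $V$ has only finitely many complements. After
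replacing $\sigma$ by a power, we can therefore choose a $\sigma$-stable
one. Finally, we write $(\lambda)\in R(1)_\sigma=H^1(\kappa,R(1))$ for the
Kummer class of $\lambda\in\kappa^\times$.

\begin{definition}[Detecting homomorphisms]
A homomorphism from $\kappa^\times$ to an abelian group is \emph{detecting}
if it is injective on the roots of unity of $\ell$-power order.
\end{definition}

\begin{lemma}[Indivisible vectors]\label{lem:detect}
The Kummer map is detecting. Moreover, let $A$ be a free $R$-module of
weight zero and let $\omega\in A^\sigma$ be not divisible by $\ell$ in $A$.
Then cup product with $\omega$ embeds $R(1)_\sigma$ in the finite group
$A(1)_\sigma$.
\end{lemma}

\subsubsection{The class $\beta$}
Suppose that $N$ is torsion-free, with basis $L_1,\dots,L_\rho$ defined over
$k$. Then $\cU=L_1^\times\times_X\dots\times_XL_\rho^\times$ is defined over
$k$, and every $\gamma$ has a lift over any extension of $k$ over which
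$\gamma$ is defined. For a subgroup $\Gamma\subset\Bir(X)$ and a field $K$
with $k'\subset K\subset\bC$, the lifts defined over $K$ thus give a class
\[
\beta_K\in H^2\big(\Gamma,\Hom(N,K^\times)\big).
\]
These classes are compatible with extension of $K$.

\begin{proposition}[Reduction to one prime]\label{prop:reduction}
Suppose that $N$ is torsion-free and let $\Gamma\subset\Bir(X)$. Assume that
for every prime $\ell$ there are a Frobenius field $\kappa$, a detecting
homomorphism $\psi\colon\kappa^\times\to B$, and a finite index subgroup
$\Gamma_\ell\subset\Gamma$, such that $\beta_\kappa$ maps to zero in
$H^2(\Gamma_\ell,\Hom(N,B))$. Then a finite index subgroup of $\Gamma$
lifts.
\end{proposition}

\subsection{Proofs of the properties}

\begin{proof}[Proof of Lemma~\ref{lem:detect}]
The field $\kappa$ contains only finitely many roots of unity of
$\ell$-power order, since $q\ne1$. So none of them except $1$ is an
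$\ell^j$-th power for all $j$, which proves the first claim. The module
$(A/R\omega)(1)$ is free of weight $-2$, so it has no invariants. The second
claim follows from the long exact sequence in cohomology.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Since $\bC^\times$ is divisible, $\beta_\bC$ is the same thing as a
homomorphism
\[
\beta\colon H_2(\Gamma,N)\to\bC^\times .
\]
Its values lie in $k'$. We claim that they are roots of unity. The argument
is the averaging of \cite[\S3.2]{FT}, carried out over every local field.

A class $z\in H_2(\Gamma,N)$ comes from a finitely generated subgroup
$\Gamma_1$, which is defined over a finite extension $k_1$ of $k$. Thus
$\beta(z)\in k_1^\times$. Embed $k_1$ in a local field $F$. A trivializing
section $\Omega$ of some $mK_X$ defines a measure $|\Omega|^{1/m}$ on the
nonempty compact manifold $X(F)$, which we scale to a probability measure
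$\mu$. Proper subvarieties have measure zero. Each $\gamma\in\Gamma_1$
multiplies $\Omega$ by a constant, and comparing total masses shows that it
preserves $\mu$. The logarithm of the absolute value of a nonzero rational
function is integrable, so
\[
I\colon k_1(X)^\times\to\bR,\qquad I(f)=\int_{X(F)}\log|f|\,d\mu
\]
is a $\Gamma_1$-invariant homomorphism extending $\log|\cdot|$ on
$k_1^\times$.

Choose a rational section $s$ of $\cU$ and lifts $\tilde\gamma$, all over
$k_1$, and write $\tilde\gamma\circ s\circ\gamma^{-1}=f_\gamma\cdot s$ with
$f_\gamma\in\Hom(N,k_1(X)^\times)$. The cocycle defined by the lifts is the
coboundary of $\gamma\mapsto f_\gamma$. Applying $I$ gives
$\log|\beta(z)|=0$. But an element of infinite order in the multiplicative
group of a finitely generated field has absolute value different from $1$ in
some local field \cite[Lemma~4.1]{Ti}. This proves the claim.

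The image of $\beta$ is now a group of roots of unity in $k'$, so it has
finite order $d$. By assumption, $\psi$ vanishes on
$\beta(H_2(\Gamma_\ell,N))$. Since $\psi$ is detecting, this finite group
has order prime to $\ell$. Hence $\beta$ vanishes for the subgroup
$\bigcap_{\ell\mid d}\Gamma_\ell$, and this subgroup lifts.
\end{proof}

\section{A substitute for a fixed point}

\subsection{Primitive pairs and their properties}

\begin{definition}[Primitive pairs]\label{def:pair}
An \emph{$\ell$-primitive pair} for a subgroup $N_0\subset N$ consists of
classes $x,y\in H^n(X,\bZ)$ such that $\int_Xx\cup y$ is prime to $\ell$ and
\[
c_1(L)\cup x=c_1(L)\cup y=0\quad\text{in }H^{n+2}(X,\bZ),
\qquad\text{for all }L\in N_0 .
\]
A pair for a line bundle is a pair for the subgroup it generates.
\end{definition}

\begin{lemma}[Existence of primitive pairs]\label{lem:pair}
If $H^{n+2}(X,\bZ)$ is generated by $r<b_n(X)/2$ elements, then every line
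bundle has an $\ell$-primitive pair for every $\ell$.
\end{lemma}

\begin{proof}
Let $H$ be a complement to the torsion in $H^n(X,\bZ)$, and let
$H_0\subset H$ be the kernel of cup product with $c_1(L)$. The quotient
$H/H_0$ embeds in $H^{n+2}(X,\bZ)$, so it is generated by $r$ elements. The
image of $H_0$ in $H/\ell H$ therefore has dimension greater than $b_n/2$.
It cannot be totally isotropic for the intersection pairing, which is
nondegenerate modulo $\ell$.
\end{proof}

Theorem~\ref{thm:higher} follows from this lemma and the next result.

\begin{theorem}[Biregular automorphisms]\label{thm:aut}
Suppose that $N$ is torsion-free and that every ample line bundle has an
$\ell$-primitive pair for every prime $\ell$. Then a finite index subgroup
of $\Aut(X)$ lifts.
\end{theorem}

For birational maps of threefolds we construct something more precise. If a
group fixes a point $p$, then $L\mapsto L_p^\times$ is an invariant additive
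functor on line bundles. A primitive pair provides a functor with the same
formal properties.

\begin{theorem}[Invariant fiber functor]\label{thm:functor}
Let $X$ be a Calabi--Yau threefold, and let $N_0\subset N$ be a subgroup
with an $\ell$-primitive pair. Let $\kappa$ be a Frobenius field for $\ell$.
After replacing $\sigma$ by a power, there are a finite abelian group $B$, a
finite index subgroup $\Gamma_0\subset\Bir(X)$, and a functor $\cT$ from the
groupoid of line bundles on $X_\kappa$ with class in $N_0$ to $B$-torsors,
with the following properties.
\begin{description}
\item[Additivity] The functor $\cT$ is symmetric monoidal.
\item[Scalars] There is a detecting homomorphism
$\psi\colon\kappa^\times\to B$ such that multiplication by $\lambda$ on $L$
acts on $\cT(L)$ as translation by $\psi(\lambda)$.
\item[Invariance] For the elements $\gamma\in\Gamma_0$ that preserve $N_0$,
there are natural monoidal isomorphisms $\cT(\gamma^*L)\cong\cT(L)$,
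compatible with composition in $\Gamma_0$.
\end{description}
\end{theorem}

\subsection{Proof for biregular automorphisms}

We prove Theorem~\ref{thm:aut} by checking the hypothesis of
Proposition~\ref{prop:reduction}. Fix $\ell$ and a Frobenius field. Take the
basis $L_1,\dots,L_\rho$ of $N$ to consist of ample classes.

\subsubsection{One ample line bundle}
Let $L=L_1$ and let $\pi\colon P\to X$ be the complement of its zero
section. Write $\pi_*$ for integration along the fibers, which lowers
degrees by one and twists by $-1$. By the Gysin sequence and the hard
Lefschetz theorem, $H^n(\bar P,R)$ has weight $n$ and $H^{n+1}(\bar P,R)$
has weight $n+2$. Let $E$ be a $\sigma$-stable complement to the torsion in
$H^{n+1}(\bar P,R)$, and let $E'$ be the quotient of $H^n(\bar P,R)$ by its
torsion. The map $\pi^*\pi_*$ defines an invariant vector $\omega$ in the
weight zero module
\[
A=\Hom(E,E'(-1)).
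\]

This vector is not divisible by $\ell$. Indeed, a primitive pair for $L$ can
be written as $x=\pi_*x'$ and $y=\pi_*y'$. The space $P(\bC)$ retracts onto
a circle bundle $S\to X$, and
$\int_S\pi^*x\cup y'=\pm\int_Xx\cup y$ is prime to $\ell$. Hence
$\pi^*\pi_*x'$ is not divisible by $\ell$ in $E'$.

\subsubsection{The action of scalars}
Since $\kappa$ has cohomological dimension one, the inclusion of $E$ is the
geometric image of a class $\xi\in H^{n+1}(P_\kappa,E^\vee)$. Put
$\eta=\pi^*\pi_*\xi$. The action $\bG_m\times P\to P$ identifies
$\bG_m\times P$ with $P\times_XP$. By the K\"unneth decomposition and base
change for $\pi_*$, it pulls $\xi$ back to $\xi\pm(t)\cup\eta$, where $t$ is
the coordinate on $\bG_m$. Therefore
\begin{equation}\label{eq:scalar}
\lambda^*\xi=\xi\pm(\lambda)\cup\eta\qquad\text{for }\lambda\in\kappa^\times.
\end{equation}
For $a\in R(1)_\sigma$, the class $a\cup\eta$ lies in the subgroup
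$H^1(\kappa,E^\vee\otimes H^n(\bar P,R))$, and its image in $A(1)_\sigma$ is
$\pm a\cup\omega$. By Lemma~\ref{lem:detect}, the map $a\mapsto a\cup\eta$
is injective. Its source is finite, so it remains injective after reducing
the coefficients $E^\vee$ modulo a large power $m$ of $\ell$.

\subsubsection{A finite quotient}
Let $P'$ be the torsor associated with the sublattice $\bZ L_1+mN$, that is
\[
P'=L_1^\times\times_X(L_2^m)^\times\times_X\dots\times_X(L_\rho^m)^\times .
\]
The Chern classes of the $L_i^m$ vanish modulo $m$. So the Gysin sequences
show that $H^{n+1}(P_\kappa,E^\vee/m)$ injects into the finite group
$H^{n+1}(P'_\kappa,E^\vee/m)$.

Let $\cG$ be the group of all lifts over $\kappa$ of elements of $\Aut(X)$.
Those elements that act trivially on $N/mN$ act on $P'$, and hence on this
finite group. Let $\cG_1$ be the kernel of this action, which has finite
index in $\cG$. If $t\in\Hom(N,\kappa^\times)$ lies in $\cG_1$, then
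$t(L_1)$ has trivial Kummer class by \eqref{eq:scalar}.

Define $\cG_i$ in the same way for each $L_i$, using a common $\kappa$. Let
$\Gamma_\ell$ be the image of $\bigcap_i\cG_i$ in $\Aut(X)$. Choosing lifts
in $\bigcap_i\cG_i$, we represent $\beta_\kappa$ on $\Gamma_\ell$ by a
cocycle which is killed by the Kummer map. So
Proposition~\ref{prop:reduction} applies, and Theorem~\ref{thm:aut} is
proved. \qed

\subsection{The geometry of flops}\label{ssec:flops}

For the rest of this section $X$ is a Calabi--Yau threefold. In this
subsection we work over $\bC$, with singular cohomology.

\subsubsection{The third cohomology}\label{sssec:H3}
Riemann--Roch gives $\chi(\cO_X)=0$, so $h^{0,3}=1+h^{0,2}$. Hence $K_X$ is
trivial, $h^{0,2}=0$, and $b_3\geq2$.

Let $U\subset X$ be open, with complement of dimension at most one. Then
$H^3_c(U,\bZ)\to H^3(X,\bZ)$ is surjective and $H^3(X,\bZ)\to H^3(U,\bZ)$ is
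injective. Thus $H^3(X,\bZ)$, with its Hodge structure and intersection
form, can be recovered from $U$. It is the same for all Calabi--Yau
manifolds birational to $X$, and $\Bir(X)$ acts on it. Since $b_5=0$, the
intersection form is a polarization. So $\Bir(X)$ acts on $H^3(X,\bZ)$
through a finite group (compare \cite[Lemma~3.7]{CPX}).

\subsubsection{Cells}
Let $\cM\subset N\otimes\bR$ be the interior of the movable cone. It is
convex and consists of big classes. By
\cite[Theorems~1.9, 2.3 and 2.6]{Ka}, the nef cones of the marked minimal
models of $X$ give a locally finite, locally rational polyhedral
decomposition of $\cM$. Each relatively open cell $\delta$ comes from the
ample cone of a birational model $Y_\delta$. If $\delta$ lies in the closure
of a cell $\nu$, there is a contraction $Y_\nu\to Y_\delta$. These
contractions are small, since a class pulled back by a divisorial
contraction is not in the interior of the movable cone. Each $Y_\delta$ is
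the $\Proj$ of a section ring, so it is defined over $k$.

Cells of codimension one are called \emph{walls}. The open cells $c$ are
called \emph{chambers}, and we write $X_c$ for the corresponding minimal
models, which are smooth \cite{Ko}. The singularities of $Y_\delta$ are
Gorenstein and terminal, hence are isolated compound Du Val points
\cite{Re}. In particular each singular germ has an analytic equation
\begin{equation}\label{eq:double}
u^2=g(v_1,v_2,v_3).
\end{equation}
A contraction $f\colon X_c\to Y_\delta$ is an isomorphism over the smooth
locus. Its other fibers are curves with $H^1=0$, because the singularities
are rational.

\subsubsection{Comparing triple products}\label{sssec:triple}
Let $j\colon V\to Y_\delta$ be the smooth locus and set
$\cF_\delta=\tau_{\leq2}Rj_*\bZ$. For every chamber $c$ whose closure
contains $\delta$, restriction to $V$ gives an isomorphism
\begin{equation}\label{eq:F}
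Rf_*\bZ\cong\cF_\delta .
\end{equation}
Indeed, the exceptional set has codimension two in the smooth variety $X_c$,
so $Rf_*\bZ\to Rj_*\bZ$ is an isomorphism in degrees at most two, and
$Rf_*\bZ$ vanishes in higher degrees.

The stalk of $\cF_\delta$ at a singular point $y$ has cohomology $\bZ$ in
degree zero and a lattice $Q_y$ in degree two. This lattice is both the
second cohomology of the link of $y$ and the group $H^2(f^{-1}(y),\bZ)$. Put
$Q_\delta=\bigoplus_yQ_y$. The irreducible curves contracted by $f$ form a
basis of $Q_\delta^\vee$, which we call the \emph{basis given by $c$}.

The complex $R\Gamma(Y_\delta,\cF_\delta^{\otimes3})$ has no cohomology
above degree six. Its sixth cohomology group $G_\delta$ sits in an exact
sequence
\[
0\to H^6_c(V,\bZ)=\bZ\to G_\delta\to\bigoplus_yQ_y^{\otimes3}\to0 .
\]
Multiplication in $Rf_*\bZ$, followed by integration over $X_c$, defines a
retraction $\tr_c\colon G_\delta\to\bZ$. For two such chambers the
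difference
\[
w_{cc'}=\tr_c-\tr_{c'}
\]
factors through $\bigoplus_yQ_y^{\otimes3}$. We regard it as a trilinear
form on $Q_\delta$ for which distinct $Q_y$ are orthogonal. Its restriction
to $Q_y$ depends only on $X_c$ and $X_{c'}$ over the analytic germ at $y$,
since it can be computed with compactly supported cohomology of a small
neighborhood of $y$.

Suppose that $\delta$ lies in the closure of $\nu$. Then $\cF_\delta$ is the
derived direct image of $\cF_\nu$, which gives maps $G_\delta\to G_\nu$ and
$q_\nu\colon Q_\delta\to Q_\nu$. The second is the restriction from a curve
to a union of its components, so it is surjective. For chambers adjacent to
$\nu$, the form $w_{cc'}$ on $Q_\delta$ is the pullback of the one on
$Q_\nu$.

\begin{lemma}[Opposite walls]\label{lem:opposite}
Let $\delta$ be a cell of codimension two. The cells around it form a
complete fan in the plane $(N\otimes\bR)/\langle\delta\rangle$, and this fan
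is symmetric under $-1$. Let $\nu$ be a wall of the fan, between the
chambers $c$ and $c'$. Then $q_\nu$ and $q_{-\nu}$ have the same kernel.
Under the resulting identification $Q_\nu=Q_{-\nu}$:
\begin{enumerate}
\item $w_{-c,-c'}=-w_{cc'}$;
\item the chambers $c$ and $-c'$ give the same basis of $Q_\nu^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the moment let $\delta$ be any cell. Near each singular point of
$Y_\delta$ consider the involution $\iota\colon u\mapsto-u$ of
\eqref{eq:double}. Its quotient is a smooth germ. Hence $D+\iota^*D$ is
locally principal for each Weil divisor $D$. Also $\iota$ acts as $-1$ on
$Q_y$, since a punctured ball in $\bC^3$ has no second cohomology.

The model attached to the cone containing the class of $D$ is
\[
Y(D)=\Proj_{Y_\delta}\bigoplus_{m\geq0}\cO_{Y_\delta}(mD).
\]
So over each singular germ, $\iota$ lifts to an isomorphism
$Y(D)\cong Y(-D)$. Two classes lie in the same cone exactly when their
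models agree over every singular germ. It follows that the fan around
$\delta$ is symmetric. It also follows that the bases of $Q_\delta^\vee$
given by $c$ and $-c$ are negatives of each other. In particular, for a wall
$\nu$, the two adjacent chambers give opposite bases of $Q_\nu^\vee$.

Now let $\delta$ have codimension two. Over the singular germs, $\iota$
carries the diagram $X_c\to Y_\nu\leftarrow X_{c'}$ to the diagram
$X_{-c}\to Y_{-\nu}\leftarrow X_{-c'}$, and it acts as $-1$ on $Q_\delta$.
So the two kernels agree. As $w_{cc'}$ is local and trilinear, we obtain
(1). Moreover $c'$ and $-c'$ give opposite bases of $Q_\nu^\vee$. So do $c$
and $c'$, which proves (2).
\end{proof}

\subsection{Construction of the fiber functor}

We now prove Theorem~\ref{thm:functor}. The constructions of
\S\ref{sssec:triple} will be used in \'etale cohomology with coefficients in
$R$, with the same notation. By the comparison theorem,
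Lemma~\ref{lem:opposite} still holds. The maps $\tr_c$ and $w_{cc'}$ now
take values in $R(-3)$ and commute with $\sigma$. The module $Q_\delta$ is a
sum of copies of $R(-1)$, indexed by curves which $\sigma$ permutes, so it
has weight two.

\subsubsection{Picard groupoids}\label{sssec:picard}
Let $\cD$ be the derived $\infty$-category of complexes of $R$-modules with
an automorphism $\sigma$. For $E\in\cD$, let $H^i_\sigma(E)$ be the
cohomology of the fiber of $\sigma-1$, so that
\begin{equation}\label{eq:HS}
0\to H^{i-1}(E)_\sigma\to H^i_\sigma(E)\to H^i(E)^\sigma\to0
\end{equation}
is exact. We call the image of a class on the right its \emph{geometric
class}.

Let $\Pi^i(E)$ be the Picard groupoid whose objects are the $i$-cocycles of
this fiber, and whose morphisms are $(i-1)$-cochains modulo coboundaries
\cite[\S1.4]{SGA}. Its isomorphism classes form $H^i_\sigma(E)$, and its
automorphism groups are $H^{i-1}_\sigma(E)$. Maps in $\cD$ induce additive
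functors, homotopies induce isomorphisms of functors, and cup product gives
biadditive functors $\Pi^i(E)\times\Pi^j(E')\to\Pi^{i+j}(E\otimes E')$.

For a module $V$ in degree zero, the fiber is the complex
$V\xrightarrow{\sigma-1}V$ in degrees zero and one. Thus $\Pi^0(V)$ is the
set $V^\sigma$, and every element of $V$ is an object of $\Pi^1(V)$. We
identify $\Pi^2(V)$ with the groupoid of $V_\sigma$-torsors, by sending an
object to the set of its isomorphisms with $0$. We write the sum of torsors
additively.

The cup product of these two-term complexes is given by a fixed formula,
natural in the modules, and it vanishes in bidegree $(1,1)$. So for
\emph{elements} $x\in V$ and $b\in(V')^\sigma$, the product $x\cup x\cup b$
of degree two is the zero cocycle. The corresponding torsor therefore has a
\emph{distinguished point}, which is additive in $b$ and natural in $V$ and
$V'$.

\subsubsection{Classes common to all models}
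For a variety $U$ over $\kappa$, put $C(U)=R\Gamma(\bar U,R)\in\cD$. Let
$C^\circ$ be the colimit of the $C(U)$ over the open sets $U\subset X_\kappa$
whose complement has dimension at most one. The group $\Bir(X)$ acts on this
system of open sets, and hence on $C^\circ$. Each $C(X_c)$ maps to
$C^\circ$, with cone concentrated in degrees at least three.

Line bundles on $X$ and on the $X_c$ are identified by restriction to common
open sets. The Kummer sequence gives an additive functor $c_1$ from them to
$\Pi^2(C^\circ(1))$, which is equivalent to $\Pi^2(C(X_c)(1))$ for each $c$.

Consider the submodule of $H^3(\bar X,R)$ annihilated by all the $c_1(L)$
with $L\in N_0$, and let $M$ be a $\sigma$-stable complement to its torsion.
Put
\[
A=M^\vee\otimes M^\vee(-3),\qquad B=A(1)_\sigma .
\]
The module $A$ has weight zero, and the intersection form is a vector
$\omega\in A^\sigma$. The existence of a primitive pair says that $\omega$
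is not divisible by $\ell$.

Let $\cA$ be the full subgroupoid of $\Pi^3(M^\vee\otimes C^\circ)$ of
objects whose geometric class is the inclusion $M\to H^3(C^\circ)$. By
\eqref{eq:HS}, its isomorphism classes form a torsor under
$(M^\vee\otimes H^2(\bar X,R))_\sigma$. This module has weight $-1$, so
$\cA$ has a finite, nonzero number of isomorphism classes.

For each $c$, the functor from $\Pi^3(M^\vee\otimes C(X_c))$ to
$\Pi^3(M^\vee\otimes C^\circ)$ is fully faithful, by the bound on the cone.
Its essential image contains $\cA$, because $M\subset H^3(\bar X_c,R)$ by
\S\ref{sssec:H3}. We can therefore view every $\alpha\in\cA$ on every $X_c$.

\subsubsection{The functor on one model}
For $\alpha\in\cA$ and a line bundle $L$, define the $B$-torsor
\[
\cT_c(\alpha,L)=\int_{X_c}\alpha\cup\alpha\cup c_1(L)\ \in\ \Pi^2(A(1)).
\]
Here the integral is the map $C(X_c)\to R(-3)[-6]$. This is a functor of
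$(\alpha,L)$, and it is symmetric monoidal in $L$. A scalar $\lambda$ acts
on $c_1(L)$ by its Kummer class. So it acts on $\cT_c(\alpha,L)$ by
\begin{equation}\label{eq:psi}
\psi(\lambda)=\Big(\int_{X_c}\alpha\cup\alpha\Big)\cup(\lambda)
=\pm\,\omega\cup(\lambda).
\end{equation}
The homomorphism $\psi$ is detecting by Lemma~\ref{lem:detect}.

\subsubsection{Comparing two models}
Let $c,c'$ be chambers whose closures contain a cell $\delta$. By
\eqref{eq:F}, both $C(X_c)$ and $C(X_{c'})$ are identified with
$C_\delta=R\Gamma(\bar Y_\delta,\cF_\delta)$, compatibly with the maps to
$C^\circ$. Taking stalks at the singular points gives a map
$r_\delta\colon C_\delta\to Q_\delta[-2]$. We obtain objects
\[
r_\delta\alpha\in\Pi^1(M^\vee\otimes Q_\delta),\qquad
r_\delta c_1(L)\in\Pi^0(Q_\delta(1)).
\]
For a $\sigma$-equivariant form $w\colon Q_\delta^{\otimes3}\to R(-3)$,
define the $B$-torsor
\[
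\cW(w)=w_*\big(r_\delta\alpha\cup r_\delta\alpha\cup r_\delta c_1(L)\big).
\]
It is additive in $w$ and in $L$.

There are three maps $C_\delta^{\otimes3}\to R(-3)[-6]$ to compare: the
triple product on $X_c$, the triple product on $X_{c'}$, and
$w_{cc'}\circ r_\delta^{\otimes3}$. Each is given as a composite through
$R\Gamma(\bar Y_\delta,\cF_\delta^{\otimes3})$. That complex has no
cohomology above degree six, so the space of maps from it to $R(-3)[-6]$ is
the \emph{discrete} set $\Hom_\sigma(G_\delta,R(-3))$. The equality
$\tr_c=\tr_{c'}+w_{cc'}$ in this set thus gives a canonical isomorphism
\begin{equation}\label{eq:compare}
\cT_c(\alpha,L)\cong\cT_{c'}(\alpha,L)+\cW(w_{cc'}).
\end{equation}
It is natural in $(\alpha,L)$ and monoidal in $L$.

By the same discreteness, these isomorphisms are transitive for three
chambers around $\delta$. They are also compatible with change of cell.
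Namely, if $c,c'$ are adjacent to $\nu$ and $\delta$ lies in the closure of
$\nu$, then $r_\nu=q_\nu r_\delta$, and the isomorphism \eqref{eq:compare}
for $\delta$ is obtained from the one for $\nu$ through
$G_\delta\to G_\nu$.

\subsubsection{Crossing a wall}
It remains to trivialize the torsors $\cW(w_{cc'})$ in a consistent way. We
make two choices, once and for all.

First, let $\Lambda=\Hom(N,\bZ)$ and choose one element from each pair
$\pm\theta$ of nonzero elements of $\Lambda/3\Lambda$. Every rational
hyperplane then has a preferred primitive equation, and so a \emph{positive
side}. Second, choose a set-theoretic section $s$ of the map
\[
M^\vee(-1)\otimes\bQ_\ell\to M^\vee(-1)\otimes\bQ_\ell/\bZ_\ell .
\]
It need not be additive, nor commute with $\sigma$.

Let $\nu$ be a wall between $c$ and $c'$, and put $V=M^\vee\otimes Q_\nu$.
The basis given by the chamber on the positive side identifies $V$ with a
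sum of copies of $M^\vee(-1)$. Since $V$ has weight $-1$, the operator
$\sigma-1$ is invertible on $V\otimes\bQ_\ell$. Represent the class of
$r_\nu\alpha$ in $V_\sigma$ by $x_0\in V$. The element
\[
a=(\sigma-1)^{-1}x_0\in V\otimes\bQ_\ell/\bZ_\ell
\]
does not depend on $x_0$. Apply $s$ to each of its coordinates to obtain
$\tilde a\in V\otimes\bQ_\ell$, and set
\[
x_\nu=(\sigma-1)\tilde a\in V .
\]
Then $x_\nu$ also represents the class of $r_\nu\alpha$. It depends only on
this class and on the unordered basis. Since $V^\sigma=0$, there is a
\emph{unique} isomorphism $r_\nu\alpha\cong x_\nu$ in $\Pi^1(V)$.

By \S\ref{sssec:picard}, this isomorphism gives a point $p_\nu$ of the
torsor $r_\nu\alpha\cup r_\nu\alpha\cup r_\nu c_1(L)$. Its image under
$w_{cc'}$ trivializes $\cW(w_{cc'})$, so \eqref{eq:compare} becomes an
isomorphism of $B$-torsors
\[
\phi_{cc'}\colon\cT_c(\alpha,L)\to\cT_{c'}(\alpha,L).
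\]
It is natural in $(\alpha,L)$ and monoidal in $L$. The same point $p_\nu$ is
used in both directions, so $\phi_{c'c}=\phi_{cc'}^{-1}$.

\subsubsection{There is no monodromy}
Let $\delta$ be a cell of codimension two. By Lemma~\ref{lem:opposite}, the
chambers around it can be listed cyclically as $c_0,c_1,\dots,c_{2h}=c_0$
with $c_{i+h}=-c_i$. Let $\nu_i$ be the wall between $c_i$ and $c_{i+1}$,
and put $w_i=w_{c_ic_{i+1}}$. Since \eqref{eq:compare} is transitive and
compatible with change of cell, the composite of the $\phi_{c_ic_{i+1}}$ is
translation by
\begin{equation}\label{eq:monodromy}
\sum_{i=0}^{2h-1}(w_i)_*p_{\nu_i}\ \in\
\cW\Big(\sum_iw_i\Big)=\cW(0)=B .
\end{equation}
The walls $\nu_i$ and $\nu_{i+h}$ span the same hyperplane. The chambers
$c_i$ and $-c_{i+1}$ lie on one side of it, while $c_{i+1}$ and $-c_i$ lie
on the other. By Lemma~\ref{lem:opposite}, the two walls define the same
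quotient of $Q_\delta$, and their positive sides give the same basis of its
dual. Hence $x_{\nu_i}=x_{\nu_{i+h}}$ and $p_{\nu_i}=p_{\nu_{i+h}}$. The
lemma also gives $w_{i+h}=-w_i$. So the terms of \eqref{eq:monodromy} cancel
in pairs.

Since $\cM$ is convex, a generic loop in it bounds a disc that meets only
cells of codimension at most two, and meets them transversally. By local
finiteness it meets finitely many cells. It follows that the composite of
the $\phi_{cc'}$ along any closed chain of adjacent chambers is the
identity.

Define $\cT(\alpha,L)$ to be the set of families
$(t_c)\in\prod_c\cT_c(\alpha,L)$ that are compatible with all the
$\phi_{cc'}$. It maps isomorphically to each $\cT_c(\alpha,L)$.

\subsubsection{Automorphisms of $\alpha$}
We claim that these act trivially on $\cT(\alpha,L)$ when $L\in N_0$. It is
enough to check this on the model $X$ itself. An automorphism of $\alpha$ is
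a class $\epsilon\in H^2_\sigma(M^\vee\otimes C(X))$. It acts by the sum,
with signs, of the integrals of $\epsilon\cup\alpha\cup c_1(L)$ and
$\alpha\cup\epsilon\cup c_1(L)$.

The geometric class of $\epsilon$ is torsion, by weights. The geometric
class of $\alpha\cup c_1(L)$ is zero by the choice of $M$, so this class
comes from $(M^\vee\otimes H^4(\bar X,R)(1))_\sigma$. Both integrals are
therefore computed by pairing torsion classes in $H^2(\bar X,R)$ with
$H^4(\bar X,R)$. This pairing takes values in the torsion-free module
$R(-3)$, so it vanishes, and the claim follows.

Thus $\cT(\alpha,L)$ depends, up to canonical isomorphism, only on the
isomorphism class of $\alpha$. We fix one class and write $\cT(L)$.

\subsubsection{Invariance}
The elements of $\Bir(X)$ that act trivially on $H^3(X,\bZ)$ form a finite
index subgroup, by \S\ref{sssec:H3}, and this subgroup acts on $\cA$. Let
$\Gamma_0$ consist of those among them that fix each of the finitely many
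isomorphism classes in $\cA$ and act trivially on $\Lambda/3\Lambda$. Then
$\Gamma_0$ has finite index.

An element $\gamma\in\Gamma_0$ induces isomorphisms
$Y_\delta\to Y_{\gamma\delta}$ over $\kappa$ for all cells $\delta$. It
preserves positive sides, hence the chosen bases, and it acts trivially on
$M$. It therefore matches the elements $x_\nu$ and the isomorphisms
$\phi_{cc'}$ on corresponding walls. Transport of structure gives
isomorphisms
\[
\cT(\gamma^*\alpha,\gamma^*L)\cong\cT(\alpha,L),
\]
which are natural, monoidal in $L$, and compatible with composition. Since
$\gamma^*\alpha\cong\alpha$, they give the required isomorphisms
$\cT(\gamma^*L)\cong\cT(L)$. Together with \eqref{eq:psi}, this proves
Theorem~\ref{thm:functor}. \qed

\section{Applications and examples}

\subsection{Simply connected threefolds}

\begin{proposition}[Lifting in the simply connected case]\label{prop:sclift}
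Theorem~\ref{thm:main} holds for simply connected Calabi--Yau threefolds.
\end{proposition}

\begin{proof}
Here $N$ is torsion-free, $H^5(X,\bZ)=0$ and $b_3>0$. By Poincar\'e duality,
$N_0=N$ has an $\ell$-primitive pair for each $\ell$. Fix $\ell$ and apply
Theorem~\ref{thm:functor}.

The torsor $\cU$ provides line bundles $L_\chi$ for $\chi\in N$, with
associative and commutative isomorphisms
$L_\chi\otimes L_{\chi'}\cong L_{\chi+\chi'}$. By additivity,
\[
\cB=\coprod_{\chi\in N}\cT(L_\chi)
\]
is an abelian group, which is an extension of $N$ by $B$. As $N$ is free, we
can identify it with $B\oplus N$.

A lift of $\gamma\in\Gamma_0$ over $\kappa$ is a system of isomorphisms
$\gamma^*L_\chi\cong L_{\gamma^*\chi}$ compatible with tensor products. By
invariance, the group of these lifts acts on $\cB$, trivially on the
subgroup $B$. This gives a homomorphism from the group of lifts to
$\Hom(N,B)\rtimes\GL(N)$, whose restriction to $\Hom(N,\kappa^\times)$ is
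induced by $\psi$. Hence $\beta_\kappa$ maps to zero in
$H^2(\Gamma_0,\Hom(N,B))$, and Proposition~\ref{prop:reduction} applies.
\end{proof}

\begin{proposition}[Linearity in the simply connected case]\label{prop:sclinear}
Theorem~\ref{thm:linear} holds for simply connected Calabi--Yau threefolds.
\end{proposition}

\begin{proof}
Let $g\in\Delta$ have prime order $\ell$. We will find a finite index
subgroup of $\Bir(X)$ that does not contain $g$. The intersection of these
finitely many subgroups then meets $\Delta$ trivially. The remaining
assertions follow by inducing the representation on $N$ to $\Bir(X)$, and by
passing to congruence subgroups.

By \S\ref{sssec:H3} we may assume that $g$ acts trivially on $H^3(X,\bZ)$.
Then $g$ preserves the holomorphic volume form, so its fixed locus has
codimension at least two. By \cite[Theorem~1.2]{BKR}, the quotient
$X/\langle g\rangle$ has a projective crepant resolution $Y$. This is again
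a Calabi--Yau threefold.

We first check that every line bundle on $Y$ has an $\ell$-primitive pair.
The quotient of the free locus of $g$ is an open subset of $Y$ with
fundamental group $\bZ/\ell$. So $\pi_1(Y)$ is trivial or $\bZ/\ell$, and
$H^5(Y,\bZ)\cong\pi_1(Y)$. In the first case Lemma~\ref{lem:pair} applies,
since $b_3(Y)>0$. In the second case, the universal cover $Y'$ of $Y$ is a
Calabi--Yau manifold birational to $X$, and $g$ is a deck transformation of
it. This transformation acts trivially on $H^2(Y',\bQ)=N\otimes\bQ$ and on
$H^3(Y',\bQ)$, hence on all rational cohomology. It has no fixed points, so
$\chi(Y')=0$ by the Lefschetz formula. Thus
\[
b_3(Y)=b_3(Y')=2+2b_2(Y')\geq4,
\]
and Lemma~\ref{lem:pair} applies again.

Let $\Gamma'$ be the centralizer of $g$ in $\Bir(X)$. It has finite index,
because $\Delta$ is finite and normal, and it maps to $\Bir(Y)$. Fix a
primitive $\ell$-th root of unity $\zeta$. Let $L$ be the sheaf on $Y$ of
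functions $u\in\bC(X)$ that are integral over $\cO_Y$ and satisfy
$g^*u=\zeta u$. It is reflexive of rank one, hence invertible. Birational
automorphisms of $Y$ are isomorphisms in codimension one. So the action of
$\Gamma'$ on $\bC(X)$ gives isomorphisms $\gamma^*L\cong L$ compatible with
composition, and $g$ acts as the scalar $\zeta$.

Choose a Frobenius field for both $X$ and $Y$ over which all these data are
defined. Apply Theorem~\ref{thm:functor} to $Y$ and the subgroup generated
by $L$. The preimage of $\Gamma_0\subset\Bir(Y)$ in $\Gamma'$ acts on the
finite set $\cT(L)$, and $g$ acts as translation by $\psi(\zeta)\neq0$. The
kernel of this action is the required subgroup.
\end{proof}

\subsection{The general case}

We now prove Theorems~\ref{thm:main} and \ref{thm:linear}. Note first that
Theorem~\ref{thm:main} holds for a K3 surface, by Theorem~\ref{thm:higher}
and the equality $\Bir=\Aut$. The automorphism group of a K3 surface acts
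faithfully on $H^2(-,\bZ)$, so it is virtually torsion-free.

Let $X$ be any Calabi--Yau manifold of dimension at most three. By the
Beauville--Bogomolov decomposition \cite{Be}, it has a finite \'etale cover
$\tilde X$ of one of the following kinds:
\begin{enumerate}
\item a K3 surface or a simply connected Calabi--Yau threefold;
\item a product $S\times J$, where $S$ is a point or a K3 surface and $J$ is
an abelian variety.
\end{enumerate}
These classes are closed under finite \'etale covers, so we may assume that
$\tilde X$ corresponds to a characteristic subgroup of $\pi_1(X)$. Removing
a subset of codimension two does not change the fundamental group. Hence
every element of $\Bir(X)$ comes from one of $\Bir(\tilde X)$. These
elements form a group $\Gamma^+\subset\Bir(\tilde X)$, which is an extension
of $\Bir(X)$ by the finite deck group $G$.

\subsubsection{An invariant simply connected subvariety}
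We claim that some torsion-free finite index subgroup
$\Gamma_1\subset\Gamma^+$ preserves a subvariety $X'\subset\tilde X$ which
is a point, a K3 surface, or a simply connected Calabi--Yau threefold. In
case (1) we take $X'=\tilde X$, and use Proposition~\ref{prop:sclinear} if
it is a threefold.

In case (2) we have $\Bir(\tilde X)=\Aut(S)\times\Aut(J)$, so all the maps
are biregular. Let $\bar G$ be the image of $G$ in $\Aut(J)$. Since $X$ has
no holomorphic $1$-forms, the linear parts of the elements of $\bar G$ sum
to zero. The affine map
\[
J\to J,\qquad a\mapsto\sum_{g\in\bar G}\big(g(a)-a\big)
\]
thus has linear part $-|\bar G|$. Its zero set is finite and nonempty, and
is preserved by the normalizer of $\bar G$. So a finite index subgroup of
$\Gamma^+$ fixes a point $a\in J$. This subgroup acts faithfully on
$H^2(S,\bZ)\oplus H^1(J,\bZ)$, so it is virtually torsion-free. The claim
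follows with $X'=S\times\{a\}$.

\subsubsection{Conclusion}
Being torsion-free, $\Gamma_1$ maps isomorphically onto a finite index
subgroup of $\Bir(X)$, and this subgroup meets $\Delta$ trivially. This
proves Theorem~\ref{thm:linear}.

By Proposition~\ref{prop:sclift} and the case of K3 surfaces, we can shrink
$\Gamma_1$ so that it lifts to the universal torsor $\cU'$ of $X'$. Let
$f\colon X'\to X$ be the natural map. Comparing types shows that $f^*\cU$ is
obtained from $\cU'$ by the $\Gamma_1$-equivariant homomorphism
$\bT_{X'}\to\bT_X$. Hence $\Gamma_1$ lifts to $f^*\cU$.

For $\gamma\in\Gamma_1$, pullback along $f$ sends lifts of $\gamma$ on $\cU$
to lifts on $f^*\cU$. This makes sense because either $f$ is finite \'etale
or the action is biregular. Both sets of lifts are torsors under
$\bT_X(\bC)$, so the map is a bijection, and it respects composition.
Therefore $\Gamma_1$ lifts to $\cU$.

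Finally, the lifts are isomorphisms in codimension one, so they act on the
Cox ring $H^0(\cU,\cO_\cU)$. This proves Theorem~\ref{thm:main}. \qed

\subsection{Examples in higher dimensions}

We close with two classes of manifolds to which Theorem~\ref{thm:higher}
applies.

\subsubsection{Complete intersections}
Let $X$ be a smooth complete intersection of ample divisors in a smooth
projective toric variety, of odd dimension $n\geq3$ and with trivial
canonical bundle. By the Lefschetz hyperplane theorem, $X$ is simply
connected and $H^{n+2}(X,\bZ)\cong H_{n-2}(X,\bZ)=0$. Also $b_n\geq2$. So a
finite index subgroup of $\Aut(X)$ lifts.

\subsubsection{Fourfolds}
Let $X$ be a simply connected Calabi--Yau fourfold with $h^{2,0}=h^{3,0}=0$
and with $H_2(X,\bZ)$ torsion-free. Then $H^6(X,\bZ)$ is free of rank $b_2$.
Riemann--Roch gives $h^{2,2}=44+4h^{1,1}+4h^{1,3}-2h^{1,2}$, and hence
\[
b_4-2b_2=30+4h^{1,3}+\tfrac13\chi(X).
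\]
So a finite index subgroup of $\Aut(X)$ lifts whenever the right side is
positive, and in particular whenever $\chi(X)\geq0$.

\end{document}
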